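\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\A}{\mathbb A}\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\HP}{\mathbb H}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}\newcommand{\cK}{\mathcal K}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Fact}{Fact}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}

\title{Theta Blocks of Weight Two and Central $L$-Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Gritsenko, Skoruppa and Zagier asked how large a part of the space
  $J_{2,m}$ of Jacobi forms is spanned by theta blocks. We show that the
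  answer is governed by central values of $L$-series twisted by the
  discriminants $5$, $8$ and $12$. For squarefree $m$ prime to $30$ we
  determine the span in these terms up to codimension
  $O(m^{1/2+\epsilon})$, and for six residue classes modulo $120$ we prove
  that it is negligible. We also prove that only finitely many elliptic
  curves over $\Q$ have a theta block as their Jacobi form.
\end{abstract}

\maketitle

\part*{Introduction}

Write $q=e^{2\pi i\tau}$ and $\zeta=e^{2\pi iz}$, let $\eta$ be Dedekind's
function, and put $\vartheta_a(\tau,z)=\vartheta(\tau,az)$, where
\[
  \vartheta(\tau,z)=q^{1/8}\bigl(\zeta^{1/2}-\zeta^{-1/2}\bigr)
  \prod_{n\ge1}(1-q^n)(1-q^n\zeta)(1-q^n\zeta^{-1}).
\]
Gritsenko, Skoruppa and Zagier \cite{GSZ} showed that for positive integers
$a,b,c,d$ the infinite product
\[
  R_{a,b,c,d}=\eta^{-6}\,\vartheta_a\vartheta_b\vartheta_c\vartheta_d\,
  \vartheta_{a+b}\vartheta_{b+c}\vartheta_{c+d}\,
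  \vartheta_{a+b+c}\vartheta_{b+c+d}\,\vartheta_{a+b+c+d}
\]
belongs to the space $J_{2,m}$ of Jacobi forms of weight $2$ and index $m$,
where $2m$ is the sum of the squares of the ten subscripts. This space
corresponds to modular forms of weight $2$ and level $m$ with sign $-1$ in
their functional equation. The simplest instance of our results is the
following, where $\chi_D=\leg D\cdot$.

\begin{Fact}
  Let $p>3$ be a prime with $p\equiv\pm2\bmod5$. Up to reversal, there are
  exactly $\dim J_{2,p}$ quadruples $(a,b,c,d)$ of index $p$. The number of
  independent linear relations among the corresponding $R_{a,b,c,d}$ equals
  the number of newforms $f$ of weight $2$, level $p$ and sign $-1$ with
  $L(f\otimes\chi_5,1)=0$.
\end{Fact}

In this paper a \emph{theta block} is a function
\begin{equation}\label{eq:block}
  \eta^{4-N}\,\vartheta_{a_1}\cdots\vartheta_{a_N}
  \qquad(a_1,\dots,a_N\in\Z_{>0})
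\end{equation}
which lies in some $J_{2,m}$. This forces $N\equiv10\bmod12$ and
$2m=\sum a_j^2$. We denote the span of the theta blocks of index $m$ by
$\Theta_m$. Two problems on these functions are raised in
\cite[\S14]{GSZ}.

The first is to find the size of $\Theta_m$. For small $m$ it is nearly
always the whole of $J_{2,m}$. The root systems $A_4$, $A_1\oplus B_3$,
$A_1\oplus C_3$ and $G_2\oplus B_2$ each give a family of theta blocks with
four parameters, and a count of these suggested that $\Theta_m$ should be
large in general. In Part~I we find the span of each family, for indices
prime to the level of the underlying lattice. If the index occurs in the
lattice, then a newform lies in the span if and only if one particular
quadratic twist of its $L$-series is non-zero at $s=1$
(Theorem~\ref{thm:criterion}). In Part~II we show that only
$O(m^{1/2+\epsilon})$ theta blocks of index $m$ lie outside the four
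families. Together these results give $\dim\Theta_m$ up to this error for
all squarefree $m$ prime to $30$. They also show that
\[
  \dim\Theta_m=O(m^{1/2+\epsilon})\qquad\text{for }
  m\equiv1,\,41,\,49,\,71,\,89,\,119\bmod120,
\]
although $\dim J_{2,m}\sim m/24$ (Theorem~\ref{thm:size}).

The second problem concerns elliptic curves. In \cite{GSZ} there is a table
of $41$ curves whose Jacobi form is a single theta block, together with the
expectation that this is not the general behavior. We prove that there are
only finitely many such curves. More generally, up to the substitutions
$z\mapsto dz$, only finitely many cuspidal theta blocks are Hecke eigenforms
(Theorem~\ref{thm:eigen}).

That a central value decides whether a form of weight $3/2$ is a combination
of ternary theta series is a principle due to Waldspurger \cite{Wal}, Gross
\cite{Gro}, and B\"ocherer and Schulze-Pillot \cite{BS}. Closest to Part~I is
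the work of Mao, Rodriguez-Villegas and Tornar\'ia \cite{MRT}, who attach
signs to ternary theta series of prime level by means of an auxiliary prime.
In our setting the signs come from the Macdonald identities. For products of
Eisenstein series of weight one an analogous theorem was found by Borisov
and Gunnells \cite{BG}. Our computation of the scalar product is a Rankin
convolution in the manner of Shimura and of \cite{GKZ}. We also use three
results obtained since \cite{GSZ} was written: the description of the four
lattices by Dittmann and Wang \cite{DW}, the determination of the invariants
of Weil representations by M\"uller and Scheithauer \cite{MS}, and Wang's
classification of theta blocks of singular weight \cite{Wan}. The limits of
our results are stated in Section~\ref{sec:open}.

\part*{Part I: The four families}

\section{Review of Jacobi forms of weight two}\label{sec:review}

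We write the coefficient of $q^n\zeta^r$ in $\phi\in J_{2,m}$ as
$C_\phi(\Delta,r)$, where $\Delta=r^2-4mn$. It depends only on $\Delta$ and on
$\pm r\bmod2m$. The theta components of $\phi$ are the forms
$h_{\phi,r}=\sum_\Delta C_\phi(\Delta,r)q^{-\Delta/4m}$ of weight $3/2$. With
$\Gamma=\mathrm{SL}(2,\Z)$ and $d\mu$ the hyperbolic measure, we normalize
the Petersson product of a cusp form $\psi$ with $\phi$ as
\[
  \langle\psi,\phi\rangle=\int_{\Gamma\backslash\HP}\ \sum_{r\bmod2m}
  h_{\psi,r}\,\overline{h_{\phi,r}}\ \Im(\tau)^{3/2}\,d\mu
\]
(see \cite[\S5]{EZ}). For a prime $\ell\nmid m$ the Hecke operator $T_\ell$ is
self-adjoint and is given by
\begin{equation}\label{eq:hecke}
  C_{\phi|T_\ell}(\Delta,r)=C_\phi(\ell^2\Delta,\ell r)
  +\leg\Delta\ell C_\phi(\Delta,r)+\ell\,C_\phi(\Delta/\ell^2,r/\ell),
\end{equation}
where the last term is zero unless $\Delta/\ell^2$ is a discriminant. For a
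fundamental discriminant $\Delta<0$ with $\Delta\equiv r^2\bmod4m$ and a cusp
form $\psi$, define a $q$-series $\cS_{\Delta,r}\psi$ through its Dirichlet
series
\begin{equation}\label{eq:lift}
  L(\cS_{\Delta,r}\psi,s)=L(\chi_\Delta,s)
  \sum_{\alpha\ge1}C_\psi(\alpha^2\Delta,\alpha r)\,\alpha^{-s}.
\end{equation}

We need the following consequences of \cite[Theorem~5]{SZ}. The series
$\cS_{\Delta,r}\psi$ is a cusp form of weight $2$ on $\Gamma_0(m)$. The maps
$\cS_{\Delta,r}$ commute with the $T_\ell$ and have no common kernel. Let $f$
be a normalized cuspidal newform of weight $2$, sign $-1$ and level
$m_f\mid m$, and suppose that $m_f=m$ or that $m$ is squarefree. Then the
elements of $J_{2,m}$ which have the same eigenvalues as $f$ for almost all
$\ell$ are the multiples of one cusp form $\psi_f$, and
\begin{equation}\label{eq:SZ}
  L(\cS_{\Delta,r}\psi_f,s)=C_{\psi_f}(\Delta,r)\,L(f,s)
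  \prod_{p\mid m/m_f}\bigl(1+p^{1-s}\bigr).
\end{equation}
The $\psi_f$ with $m_f=m$ are the \emph{Jacobi newforms}. If $m$ is
squarefree, then the $\psi_f$ with $m_f\mid m$ form a basis of $J_{2,m}$.

\section{The four lattices}

Let $R$ be one of the root systems in Table~\ref{tab:lattices}. We regard its
ten positive roots $\alpha$ as linear forms on a rational vector space $V$ of
dimension $4$, and set $Q(x)=\frac12(x,x)=\frac12\sum_{\alpha}\alpha(x)^2$.
Let $\underline R$ be the lattice on which all roots are integral, $L$ its
maximal even sublattice, $L^\sharp$ the dual of $L$, and $M$ the level of
$L$. Let $D$ be the discriminant of $\Q(\sqrt{\det L})$, and let $\chi$ be the
Dirichlet character modulo $M$ induced by $\chi_D$.

\begin{table}[ht]
  \centering
  \caption{The four families. The middle columns are from \cite[\S5]{DW}.}
  \label{tab:lattices}
  \small
  \begin{tabular}{lllrrl}
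    \toprule
    $R$&$\underline R$&$L^\sharp/L$&$M$&$D$&admissible $m$\\
    \midrule
    $A_4$&$A_4^\sharp(5)$&$5^{+3}$&5&5&$\pm2\bmod5$\\
    $A_1\oplus B_3$&$\Z\oplus\Z^3(5)$&$2_{I\!I}^{+2}5^{+3}$&10&5&$\pm3\bmod10$\\
    $A_1\oplus C_3$&$\Z\oplus A_3^\sharp(8)$&$2_3^{-1}4_1^{+1}8_{I\!I}^{-2}$&8&8&$\pm3\bmod8$\\
    $G_2\oplus B_2$&$A_2(4)\oplus\Z^2(3)$&$2_6^{+2}4_{I\!I}^{-2}3^{-3}$&12&12&$7\bmod12$\\
    \bottomrule
  \end{tabular}
\end{table}

\begin{Definition}
  An index $m$ is \emph{admissible} for $R$ if it lies in one of the classes
  in the last column of Table~\ref{tab:lattices}.
\end{Definition}

These are exactly the classes prime to $M$ which $Q$ takes on $L$. Indeed,
$Q$ is congruent modulo $5$ to $\pm2$ times a square in the first two cases,
and in the last two it has the shape
\begin{equation}\label{eq:shapes}
  2s^2+3t^2+8\,\nu(u)\quad\text{(over $\Z_2$)},\qquad 3s^2+3t^2+4\,\nu(u),
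\end{equation}
where $\nu(u)=u_1^2+u_1u_2+u_2^2$.

By \cite[Theorem~10.1]{GSZ} the product
$\vartheta_R=\eta^{-6}\prod_\alpha\vartheta(\tau,\alpha(z))$ is a Jacobi form
of index $L$, singular weight $2$ and trivial character. Hence
\[
  \vartheta_R(\tau,z)=\sum_{x\in V}c(x)\,q^{Q(x)}e^{2\pi i(x,z)},
\]
where $c$ is supported on $L^\sharp$ and defines an element of
$\C[L^\sharp/L]$ fixed by the Weil representation of $\Gamma$. For $v\in L$
with $Q(v)=m$ we put
\[
  \theta_v(\tau,z)=\vartheta_R(\tau,vz)=\sum_{x\in V}c(x)\,q^{Q(x)}\zeta^{(x,v)}
  \in J_{2,m}.
\]
The non-zero $\theta_v$ are, up to sign, the theta blocks of the family $R$.
We denote their span by $\Theta_m(R)$.

\begin{Lemma}\label{lem:c}
  The genus of $L$ consists of one class. Moreover:
  \begin{enumerate}
  \item One has $c(x)=\pm1$ if $x\in L^\sharp$, $Q(x)\in\Z$ and $x$ has order
    $M$ modulo $L$, and $c(x)=0$ otherwise.
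  \item If $c(x)\ne0$, then $c(ax)=\chi(a)c(x)$ for all $a\in\Z$.
  \item One has $c=\prod_pc_p$, where $c_p$ is a function on $V_p$ which every
    element of $\Orth(L_p)$ preserves up to sign. For $p\nmid M$ it is the
    characteristic function of $L_p$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  The class number is recorded in \cite[\S5]{DW}. The space of invariants of
  a discriminant form is the tensor product of the spaces of invariants of
  its $p$-parts. Except for $2_{I\!I}^{+2}$, every $p$-part in
  Table~\ref{tab:lattices} is isomorphic to one of the fundamental forms
  $p^{\pm3}$, $2_t^{+2}4_{I\!I}^{+2}$, $2_1^{+1}4_t^{\pm1}8_{I\!I}^{+2}$ of
  \cite{MS}. For these the space of invariants is a line. It is spanned by a
  function which is $\pm1$ on the isotropic elements whose order is the
  level, and $0$ elsewhere \cite[\S1]{MS}.

  The invariants of $2_{I\!I}^{+2}$ are spanned by the characteristic
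  functions of its two isotropic lines. In this case $c$ is supported on the
  shadow of the odd lattice $\underline R$. Thus $c_2(0)=0$, and $c_2$ is a
  multiple of the difference of these two functions.

  The leading coefficient of $\vartheta_R$ is $1$, so (1) and (3) follow.
  Statement (2) is \cite[Proposition~3.3]{MS} for $a$ prime to $M$, and
  follows from (1) for the other $a$.
\end{proof}

For the rest of this section $m$ is admissible and $\Delta=r^2-4mn<0$ is a
fundamental discriminant. We set
\[
  \cP=\bigl\{(v,x)\in L\times L^\sharp:\
  Q(v)=m,\ (x,v)=r,\ Q(x)=n,\ c(x)\ne0\bigr\}.
\]

\begin{Lemma}\label{lem:exist}
  The set $\cP$ is not empty.
\end{Lemma}

\begin{proof}
  Suppose that there is such a pair over $\Z_p$ for every $p$. By the theorems
  of Hasse--Minkowski and Witt there is then such a pair for some lattice in
  the genus of $L$, where the last condition is read as in
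  Lemma~\ref{lem:c}(1). This lattice is isometric to $L$. So the question is
  local. We shall use that an even unimodular binary $\Z_p$-lattice
  represents every unit.

  Let $p\nmid M$. Then $L_p=L'\oplus H$, with $L'$ even unimodular and $H$ a
  hyperbolic plane. The binary form $[m,r,n]$ is primitive, hence equivalent
  to some $[m',r',n']$ with $m'$ a unit. Choose $v',x'\in L'$ with $Q(v')=m'$
  and $(x',v')=r'$, and correct $Q(x')$ by adding a vector of $H$.

  Let $p\mid M$ be odd. By Hensel's lemma $L_p$ contains a vector $v$ with
  $Q(v)=m$. Then $L_p=\Z_pv\oplus\Lambda(p)$ with $\Lambda$ unimodular of rank
  $3$. Since $\Lambda$ is isotropic, it represents every element of $p\Z_p$
  primitively. Hence $\Lambda(p)^\sharp$ contains a vector $y$ of order $p$
  modulo $\Lambda(p)$ with $Q(y)=-\Delta/4m$, and we take $x=y+rv/2m$.

  Let $p=2$. If $M=10$, then $Q$ is the sum of an even unimodular binary form
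  and the form $2st$. Choose $v$ and $x'$ in the first summand with $Q(v)=m$
  and $(x',v)=r$, and add to $x'$ the vector $(s,t)=(\frac12,n-Q(x'))$.

  In the two cases \eqref{eq:shapes} let $M_2=8$ and $M_2=4$, respectively.
  The vectors $u/M_2$ with $u$ primitive have order $M_2$, and $Q$ takes on
  them every value in $M_2^{-1}\Z_2^\times$. So it is enough to find $v$ and a
  dual vector $x'$ in the $(s,t)$-plane with $Q(v)=m$, $(x',v)=r$ and
  $Q(x')\in M_2^{-1}\Z_2^\times$. In the first case take $v=(s,t)$ with
  $s\in\{0,1\}$ and $t$ odd, and $x'=(\frac14,\frac j6)$ with $s+tj=r$. In the
  second take $v=(s,t)$ with $s\in\{0,2\}$ and $t$ odd, and
  $x'=(\frac{r+1}6,\frac j6)$ with $s(r+1)+tj=r$.
\end{proof}

\begin{Lemma}\label{lem:plane}
  Let $(v,x)\in\cP$ and $\alpha,\beta\in\Q$. Then $c(\alpha x+\beta v)$ equals
  $\chi(\alpha)c(x)$ if $\alpha$ and $\beta$ are integers, and is zero
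  otherwise.
\end{Lemma}

\begin{proof}
  For integers this is Lemma~\ref{lem:c}(2). Conversely, suppose that
  $c(y)\ne0$ for $y=\alpha x+\beta v$. Then $\alpha^2\Delta=(y,v)^2-4mQ(y)$ is a
  discriminant, so $\alpha\in\Z$. Since
  $Q(y)=n\alpha^2+r\alpha\beta+m\beta^2$ is an integer, $\beta$ is integral at
  every $p\nmid m$. If $p\mid m$, then $\beta v\in L_p^\sharp=L_p$. Here
  $v\notin pL$, because $\Delta/p^2$ is not a discriminant. So again
  $\beta\in\Z_p$.
\end{proof}

\section{The action of the Hecke operators}

For admissible $m$ and a cusp form $\psi\in J_{2,m}$ we define
\[
  \cK\psi=\sum_{v\in L,\ Q(v)=m}\langle\psi,\theta_v\rangle\,\theta_v
  \ \in\ \Theta_m(R).
\]
The next proposition is a form of Eichler's commutation relation.

\begin{Proposition}\label{prop:hecke}
  For every prime $\ell\nmid2mM$ the operator $T_\ell$ preserves
  $\Theta_m(R)$ and commutes with $\cK$.
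\end{Proposition}

\begin{proof}
  A \emph{neighbor} of $L$ is an even lattice $L'\subset V$ such that
  $L\cap L'$ has index $\ell$ in both $L$ and $L'$. If $v\in L'$, we obtain a
  series $\theta_{v,L'}$ from $\theta_v$ by replacing the factor $c_\ell$ with
  the characteristic function of $L'_\ell$.

  Fix $v\in L$ with $Q(v)=m$ and write $L_\ell=\Z_\ell v\oplus\Lambda$. The
  neighbors of $L$ containing $v$ correspond to the $\ell+1$ neighbors
  $\Lambda'$ of $\Lambda$, one for each isotropic line in $\Lambda/\ell\Lambda$.
  For arbitrary $\Delta\equiv r^2\bmod4m$ we have
  \[
    C_{\theta_v}(\Delta,r)=\sum_{y\in v^\perp,\ Q(y)=-\Delta/4m}
    c\Bigl(y+\frac r{2m}v\Bigr).
  \]
  Let $y$ occur in this sum. If $y\notin\ell^{-1}\Lambda$, it lies in no
  $\Lambda'$. If $y\in\ell^{-1}\Lambda\setminus\Lambda$, it lies in exactly one,
  and if $y\in\ell\Lambda$, it lies in all. If
  $y\in\Lambda\setminus\ell\Lambda$, it lies in those $\Lambda'$ whose line is
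  orthogonal to $y$, and there are $1+\leg{D\Delta}\ell$ of these. In all
  cases
  \[
    \sum_{\Lambda'}1_{\Lambda'}(y)=1_\Lambda(\ell y)
    +\leg{D\Delta}\ell1_\Lambda(y)+\ell\,1_\Lambda(y/\ell).
  \]
  The function $\prod_{p\ne\ell}c_p$ is multiplied by $\chi(\ell)=\leg D\ell$
  when its argument is multiplied by $\ell^{\pm1}$. Comparison with
  \eqref{eq:hecke} therefore gives
  \[
    \theta_v|T_\ell=\chi(\ell)\sum_{L'\ni v}\theta_{v,L'}.
  \]

  Let $\mathcal G$ be the set of $\gamma\in\Orth(V)$ for which
  $\gamma^{-1}L$ is a neighbor of $L$. Since the class number is one, every
  neighbor arises from $|\Orth(L)|$ elements of $\mathcal G$. By
  Lemma~\ref{lem:c}(3), each $\gamma\in\mathcal G$ multiplies
  $\prod_{p\mid M}c_p$ by a sign $\varepsilon(\gamma)$, so that
  $\theta_{v,\gamma^{-1}L}=\varepsilon(\gamma)\theta_{\gamma v}$. This proves the
  first assertion. It also shows that
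  \[
    \sum_v\theta_v\otimes\theta_v|T_\ell=\frac{\chi(\ell)}{|\Orth(L)|}
    \sum_{\gamma\in\mathcal G}\ \sum_{\substack{v\in L\cap\gamma^{-1}L\\Q(v)=m}}
    \varepsilon(\gamma)\,\theta_v\otimes\theta_{\gamma v}.
  \]
  The substitution $(\gamma,v)\mapsto(\gamma^{-1},\gamma v)$ shows that this
  tensor is symmetric. As $T_\ell$ is self-adjoint, it commutes with $\cK$.
\end{proof}

\section{Central values}

The central values enter through the Fourier coefficients of $\cK\psi$.

\begin{Theorem}\label{thm:formula}
  Let $m$ be admissible for $R$, and let $\Delta=r^2-4mn<0$ be a fundamental
  discriminant. For every cusp form $\psi\in J_{2,m}$ one has
  \[
    C_{\cK\psi}(\Delta,r)=|\cP|\,\sqrt{\frac m{|\Delta|}}\ 
    \frac{L\bigl(\cS_{\Delta,r}\psi\otimes\chi,\,1\bigr)}{L(\chi\chi_\Delta,1)}.
  \]
\end{Theorem}

\begin{proof}
  The left-hand side is $\langle\psi,H\rangle$, where
  \[
    H=\sum_{(v,x)\in\cP}c(x)\,\theta_v
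    =\sum_{(v,x)\in\cP}\ \sum_{y\in V}c(x)c(y)\,q^{Q(y)}\zeta^{(y,v)}.
  \]
  Let $H^0$ be the part of this sum in which $y\in\Q v+\Q x$. By
  Lemma~\ref{lem:plane},
  \begin{equation}\label{eq:H0}
    H^0=|\cP|\sum_{\alpha,\beta\in\Z}\chi(\alpha)\,
    q^{n\alpha^2+r\alpha\beta+m\beta^2}\zeta^{r\alpha+2m\beta}.
  \end{equation}
  We claim that $H$ is the value at $s=0$ of the analytic continuation of
  \begin{equation}\label{eq:Hs}
    H_s=\frac12\sum_{A\in\Gamma_\infty\backslash\Gamma}
    \bigl(\Im(\tau)^sH^0\bigr)\big|_{2,m}A,
  \end{equation}
  where $\Gamma_\infty$ is the group of upper triangular matrices in $\Gamma$.

  Fix $(v_0,x_0)\in\cP$. Let $P=\Q v_0+\Q x_0$ and $U=P^\perp$, and let $G$ and
  $G_U$ be the orthogonal groups of $V$ and $U$. View $c$ and the
  characteristic function $1_L$ as functions on $V\otimes\A_f$, where $\A_f$
  is the ring of finite adeles. For $g\in G(\A_f)$ put
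  \[
    F(g)=1_L(g^{-1}v_0)\,c(g^{-1}x_0)\sum_{y\in V}c(g^{-1}y)\,
    q^{Q(y)}\zeta^{(y,v_0)},
  \]
  and let $F^0(g)$ be the part with $y\in P$. Both functions are left
  invariant under $G_U(\Q)$. Since $c$ occurs twice, they are right invariant
  under $K=\prod_p\Orth(L_p)$. We have $G(\A_f)=G(\Q)K$ by Lemma~\ref{lem:c}.
  By Witt's theorem, $\gamma\mapsto\gamma^{-1}(v_0,x_0)$ identifies
  $G_U(\Q)\backslash G(\Q)$ with the set of pairs in $V$ having the same
  scalar products as $(v_0,x_0)$. So if $K$ is given the volume
  $|\Orth(L)|$, the integrals of $F$ and $F^0$ over
  $G_U(\Q)\backslash G(\A_f)$ are $H$ and $H^0$. Both integrals are finite sums.

  In the first integral we may replace $F(g)$ by the mean $\bar F(g)$ of
  $F(hg)$ over $h\in G_U(\Q)\backslash G_U(\A_f)$. Decomposing
  $y\mapsto c(g^{-1}y)$ along $V=P\oplus U$, we get a finite sum
  \[
    \bar F(g)=\sum_j\phi_j(\tau,z)\,E_j(\tau).
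  \]
  Here the $\phi_j$ are theta series of $P$, and each $E_j$ is the mean over
  $G_U$ of a theta series of the positive definite plane $U$. For such a mean
  $E$ the Siegel--Weil formula \cite{KR} states that
  \[
    E=\frac12\sum_{A\in\Gamma_\infty\backslash\Gamma}
    a_0\bigl(E|_1A^{-1}\bigr)\ \Im(\tau)^s\big|_1A\quad\text{at }s=0,
  \]
  where $a_0$ denotes the constant term. The Eisenstein series on the right
  is meromorphic in $s$, holomorphic at $s=0$, and of moderate growth in
  $\tau$. Now the Weil representation of $V$ is the tensor product of those
  of $P$ and $U$, and it commutes with $g$. So $\Gamma$ fixes
  $y\mapsto c(g^{-1}y)$, and
  \[
    \sum_j\bigl(\phi_j|_{1,m}A^{-1}\bigr)\,a_0\bigl(E_j|_1A^{-1}\bigr)
  \]
  does not depend on $A\in\Gamma$. For $A=1$ it equals $F^0(g)$. Hence
  $\bar F(g)$ is the value at $s=0$ of the series \eqref{eq:Hs} formed with
  $F^0(g)$ in place of $H^0$. Integration over $g$ proves the claim.

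  For large real $s$ we unfold the scalar product with \eqref{eq:Hs} and
  insert \eqref{eq:H0}. The terms $\alpha$ and $-\alpha$ contribute equally,
  because $\chi$ is even. Using \eqref{eq:lift} we find
  \begin{align*}
    \langle\psi,H_s\rangle
    &=|\cP|\sum_{\alpha\ge1}\chi(\alpha)\,C_\psi(\alpha^2\Delta,\alpha r)
      \int_0^\infty e^{-\pi\alpha^2|\Delta|t/m}\,t^{s-1/2}\,dt\\
    &=|\cP|\ \Gamma\bigl(s+\tfrac12\bigr)\Bigl(\frac m{\pi|\Delta|}\Bigr)^{s+1/2}\,
      \frac{L(\cS_{\Delta,r}\psi\otimes\chi,\,1+2s)}{L(\chi\chi_\Delta,\,1+2s)}.
  \end{align*}
  Since $\psi$ is a cusp form, the identity continues analytically to $s=0$.
  The character $\chi\chi_\Delta$ is odd, so $L(\chi\chi_\Delta,1)$ is finite
  and non-zero. This proves the theorem.
\end{proof}

We can now describe the span of each family.

\begin{Theorem}\label{thm:criterion}
  Let $R$ and $D$ be as in Table~\ref{tab:lattices}, and let $m$ be
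  admissible for~$R$.
  \begin{enumerate}
  \item A Jacobi newform $\psi_f\in J_{2,m}$ is a linear combination of theta
    blocks of the family $R$ if and only if $L(f\otimes\chi_D,1)\ne0$.
    Otherwise it is orthogonal to all of them.
  \item If $m$ is squarefree, then a basis of $\Theta_m(R)$ is given by the
    $\psi_f$ such that $L(f\otimes\chi_D,1)\ne0$ and $\chi_D(p)=1$ for all
    primes $p\mid m/m_f$.
  \end{enumerate}
\end{Theorem}

\begin{proof}
  Let $\psi=\psi_f$. By Proposition~\ref{prop:hecke} and the multiplicity one
  statement of Section~\ref{sec:review} we have $\cK\psi=\kappa\psi$, where
  \[
    \kappa\,\langle\psi,\psi\rangle=\sum_v|\langle\psi,\theta_v\rangle|^2.
  \]
  If $\kappa\ne0$, then $\psi=\kappa^{-1}\cK\psi$ lies in $\Theta_m(R)$. If
  $\kappa=0$, then $\psi$ is orthogonal to $\Theta_m(R)$.

  The maps $\cS_{\Delta,r}$ have no common kernel, so by \eqref{eq:SZ} there is
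  a fundamental $\Delta$ with $C_\psi(\Delta,r)\ne0$ for some $r$.
  Theorem~\ref{thm:formula} and \eqref{eq:SZ} give
  \[
    \kappa=\frac{|\cP|\sqrt{m/|\Delta|}}{L(\chi\chi_\Delta,1)}\ 
    L(f\otimes\chi,1)\prod_{p\mid m/m_f}\bigl(1+\chi_D(p)\bigr).
  \]
  The first factor is non-zero by Lemma~\ref{lem:exist}. We have
  $\chi=\chi_D$ unless $M=10$. In that case $L(f\otimes\chi,1)$ is
  $L(f\otimes\chi_D,1)$ times $(3+a_f(2))/2$, and this factor is non-zero
  since $|a_f(2)|\le2\sqrt2$. This proves (1). For (2) it remains to note that
  $\Theta_m(R)$ is stable under almost all $T_\ell$, and is therefore spanned by
  the $\psi_f$ which it contains.
\end{proof}

\section{The family $A_4$ in prime index}

The Fact of the introduction follows from Theorem~\ref{thm:criterion} and
the next count.

\begin{Proposition}
  Let $p>3$ be a prime with $p\equiv\pm2\bmod5$. The number of quadruples of
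  positive integers for which $R_{a,b,c,d}$ has index $p$ is
  $2\dim J_{2,p}$, and none of them equals its reversal.
\end{Proposition}

\begin{proof}
  Here $L=\Z^5/\Z(1,\dots,1)$ and $Q(x)=\frac12\sum_{i<j}(x_i-x_j)^2$. The
  quadruples are the sequences of gaps of the vectors with distinct
  coordinates, so they correspond to the free orbits of $S_5$. A symmetric
  quadruple has index $5(b^2+(a+b)^2)\ne p$. A non-trivial stabilizer contains
  a transposition, so $120$ times the number of quadruples is
  \[
    \sum_{w\in S_5}\operatorname{sgn}(w)\ \#\{v\in L: wv=v,\ Q(v)=p\}.
  \]
  We evaluate the terms.

  The theta series of $L$ is $1+O(q^2)$ and lies in the two-dimensional space
  $M_2(\Gamma_0(5),\chi_5)$. Its $n$th coefficient is therefore
  $5\sum_{d\mid n}(\chi_5(n/d)-\chi_5(d))\,d$, and the identity fixes
  $10(p-1)$ vectors.

  On the fixed lattice of a transposition $Q$ is
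  $2(x^2+y^2+z^2)-xy-yz-zx$. This is the norm form on the elements of trace
  zero in a maximal order of the definite quaternion algebra of discriminant
  $5$, which has class number one and six units. Since $5$ is inert in
  $\Q(\sqrt{-p})$, Eichler's embedding formula \cite[\S1]{Gro} gives $6H(4p)$
  vectors, where $H$ is the Hurwitz class number.

  For the $15$ double transpositions and the $20$ three-cycles the forms are
  $3x^2-2xy+2y^2$ and $2x^2-xy+2y^2$, the non-principal forms of
  discriminants $-20$ and $-15$. They represent $p$ in $2e_4$ and $2e_3$ ways,
  where $e_d=1-\leg{-d}p$. The other fixed lattices are zero or carry the
  forms $2x^2$ and $3x^2$, and contribute nothing.

  The number of quadruples is thus
  \[
    \frac{p-1}{12}+\frac{e_4}4+\frac{e_3}3-\frac{H(4p)}2
    =g+1-\frac{H(4p)}2,
  \]
  where $g$ is the genus of $X_0(p)$. The Fricke involution has $H(4p)$ fixed
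  points, so this is twice the genus of the quotient curve. That genus is the
  number of newforms of sign $-1$, which is $\dim J_{2,p}$.
\end{proof}

\part*{Part II: Arbitrary theta blocks}

\section{The size of the span}

We first arrange all theta blocks in finitely many families. The finiteness
is a case of a theorem of Lawrence \cite{Law} on closed subgroups of a
torus, and we include the short argument.

\begin{Proposition}\label{prop:families}
  There are finitely many rational subspaces $W\subset\R^N$, with varying
  $N$, which have the following properties.
  \begin{enumerate}
  \item For every theta block \eqref{eq:block} the vector
    $\mathbf a=(a_1,\dots,a_N)$ lies in one of them.
  \item The function $\Phi_W=\eta^{4-N}\prod_j\vartheta(\tau,z_j)$, for
    $z\in\C\otimes W$, is a non-zero holomorphic Jacobi form of weight $2$
    and index $W\cap\Z^N$.
  \item One has $\dim W\le4$. If $\dim W=4$, then the theta blocks with
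    $\mathbf a\in W$ belong to one of the four families of
    Table~\ref{tab:lattices}.
  \end{enumerate}
\end{Proposition}

\begin{proof}
  The length $N$ is bounded by \cite[Theorem~4.3]{GSZ}, so we fix it. Let
  $B(t)$ be half the square of the distance from $t$ to $\frac12+\Z$, and let
  $\Omega\subset(\R/\Z)^N$ be the open set where $\sum_jB(x_j)<(N-4)/24$. By
  \cite[Theorem~2.1]{GSZ} the function \eqref{eq:block} is holomorphic at
  infinity if and only if the image of $\R\mathbf a$ avoids $\Omega$.

  Let $W$ be a rational subspace whose image $X$ meets $\Omega$. Choose a real
  trigonometric polynomial $g$ on the torus $X$ which has positive mean and
  is negative outside $\Omega$. If $\mathbf a\in W$ belongs to a theta block,
  then $\int_0^1g(t\mathbf a)\,dt<0$. So one of the non-trivial characters
  occurring in $g$ is trivial on $\R\mathbf a$, and $\mathbf a$ lies in one of
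  finitely many proper rational subspaces of $W$. Starting with $\R^N$ and
  repeating this step, we cover all $\mathbf a$ by finitely many $W$ whose
  images avoid $\Omega$. We discard those which lie in a coordinate hyperplane.
  This gives (1).

  Every term $q^ne^{2\pi i(x,z)}$ of $\Phi_W$ comes from a vector
  $y\in(\frac12+\Z)^N$ with orthogonal projection $x$ to $W$, and satisfies
  $n\ge\frac12|y|^2-\frac{N-4}{24}$. Hence
  \[
    n-\tfrac12|x|^2\ \ge\ \tfrac12|y-x|^2-\tfrac{N-4}{24}\ \ge\
    \sum_jB(x_j)-\tfrac{N-4}{24}\ \ge\ 0,
  \]
  which proves (2).

  The theta components of $\Phi_W$ are holomorphic modular forms of weight
  $2-\frac12\dim W$ on a congruence subgroup \cite[\S12]{GSZ}. So
  $\dim W\le4$. In the case of equality $\Phi_W$ has singular weight. By
  \cite[Theorem~1.2]{Wan} and its proof, the $N$ coordinate functions on $W$
  are then, up to sign, the positive roots of a reduced root system of rank
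  $4$, each taken once. The only such systems with $N\equiv10\bmod12$ are the
  four in the table.
\end{proof}

For $m$ prime to $30$ let $\mathcal D(m)\subset\{5,8,12\}$ be the set which
contains $5$ if $m\equiv\pm2\bmod5$, contains $8$ if $m\equiv\pm3\bmod8$, and
contains $12$ if $m\equiv7\bmod12$.

\begin{Theorem}\label{thm:size}
  Let $\epsilon>0$.
  \begin{enumerate}
  \item For every $m$, all but $O(m^{1/2+\epsilon})$ theta blocks of index
    $m$ belong to the four families.
  \item If $m\equiv1,41,49,71,89$ or $119\bmod120$, then
    $\dim\Theta_m=O(m^{1/2+\epsilon})$.
  \item Let $m$ be squarefree and prime to $30$. Let $\mathcal F_m$ be the set
    of newforms $f$ of weight $2$, sign $-1$ and level $m_f\mid m$ such that
    \[
      L(f\otimes\chi_D,1)\prod_{p\mid m/m_f}\bigl(1+\chi_D(p)\bigr)\ne0
      \quad\text{for some }D\in\mathcal D(m).
    \]
    Then $\Theta_m$ contains $\psi_f$ for all $f\in\mathcal F_m$, and
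    \[
      \dim\Theta_m=|\mathcal F_m|+O(m^{1/2+\epsilon}).
    \]
  \end{enumerate}
\end{Theorem}

\begin{proof}
  A fixed positive definite lattice of rank at most $3$ has
  $O(m^{1/2+\epsilon})$ vectors of square length $2m$. So (1) follows from
  Proposition~\ref{prop:families}. If $m$ is prime to $30$ and is not
  admissible for $R$, then $L$ does not represent $m$, and $\Theta_m(R)=0$.
  The six classes in (2) are those for which $\mathcal D(m)$ is empty, which
  proves (2). Statement (3) follows from (1) and
  Theorem~\ref{thm:criterion}(2).
\end{proof}

\begin{Remark}
  For prime index $p$ there is a sharp dichotomy. If $D\in\mathcal D(p)$, then
  $\chi_D(p)=-1$, so every newform of level $p$ with
  $L(f\otimes\chi_D,1)\ne0$ has sign $-1$. By a theorem of Duke \cite{Duk}
  there are $\gg p/\log^2p$ such forms for large $p$. Thus
  $\dim\Theta_p\gg p/\log^2p$ on a set of primes of density $13/16$, while
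  $\dim\Theta_p\ll p^{1/2+\epsilon}$ for all other primes.
\end{Remark}

\section{Theta blocks and elliptic curves}

\begin{Theorem}\label{thm:eigen}
  Only finitely many cuspidal theta blocks with $\gcd(a_1,\dots,a_N)=1$ are
  eigenforms of all $T_\ell$ with $\ell\nmid m$. In particular, only finitely
  many Jacobi newforms of weight $2$ are multiples of a theta block, and only
  finitely many elliptic curves over $\Q$ correspond to one.
\end{Theorem}

\begin{proof}
  The second statement follows from the first, since a common divisor of the
  $a_j$ makes a block an oldform. Let $\phi$ be a block as in the first
  statement, with $m$ large. Choose a prime $\ell\nmid m$ between $\log m$ and
  $3\log m$. There is one, because the product of the primes in this range
  exceeds $m$. Put $n=(N+2)/12$ and $r=\frac12\sum a_j$, and let $u_j$ be the
  coefficient of $q^{\ell^{2j}n}\zeta^{\ell^jr}$ in $\phi$. The $u_j$ are
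  integers, and the product expansion gives $u_0=1$. We estimate
  $u_1,u_2,u_3$ from below and from above.

  The lower bound is the device of the amplification method. By
  \eqref{eq:hecke} the eigenvalue $\lambda$ of $T_\ell$ is an integer, and
  $u_{j+1}=\lambda u_j-\ell u_{j-1}$ for $j\ge1$. Since $\lambda$ is an
  eigenvalue of a cusp form of weight $2$, we have $\lambda^2<4\ell$. Hence
  \begin{equation}\label{eq:lower}
    u_2^2-u_1u_3=\ell\,(u_1^2-u_0u_2)=\ell\,(u_1^2-\lambda u_1+\ell)\ \ge\ \ell.
  \end{equation}

  For the upper bound, let $\mathbf a\in W$ as in
  Proposition~\ref{prop:families}, and put $e=\dim W$. A line contains at most
  one primitive $\mathbf a$, so we may assume that $e\in\{2,3,4\}$. Fix
  $j\le3$ and write $n'=\ell^{2j}n$. Then $u_j$ is the sum of the coefficients
  of $q^{n'}e^{2\pi i(x,z)}$ in $\Phi_W$, where $x$ runs over the points of a
  fixed lattice in $W$ with
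  \[
    (x,\mathbf a)=\ell^jr,\qquad|x|^2\le2n'=O(\ell^6).
  \]
  The differences of these points are orthogonal to $\mathbf a$. If $e-1$ of
  them were linearly independent, Cramer's rule would give
  $|\mathbf a|=O(\ell^9)$, because $\mathbf a$ is primitive. This is impossible,
  since $|\mathbf a|^2=2m$ and $\ell\le3\log m$. So the points $x$ lie in an
  affine subspace of dimension at most $e-2$.

  The contribution of $x$ is the coefficient of $q^{n'-|x|^2/2}$ in one of
  finitely many modular forms of weight $2-e/2$. We distinguish three cases.
  \begin{itemize}
  \item If $e=2$, there is at most one $x$. The forms have weight $1$, so the
    coefficient is $O(\ell^\epsilon)$ by Deligne and Serre \cite{DS}.
  \item If $e=3$, the points lie on a line. By Serre and Stark \cite{SS} the
    coefficients are bounded, and they vanish unless $n'-\frac12|x|^2=tk^2$
    with $k\in\Z$ and $t$ in a fixed finite set of positive rational numbers.
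  \item If $e=4$, the points lie in a plane. The forms are constants, so only
    the $x$ with $\frac12|x|^2=n'$ contribute.
  \end{itemize}
  In the last two cases the number of contributing points is at most the
  number of integral points on boundedly many ellipses, whose equations have
  integral coefficients of size $\ell^{O(1)}$. Completing the square and using
  the divisor bound shows that this number is $O(\ell^\epsilon)$. So in every
  case $u_j=O(\ell^\epsilon)$ for $j\le3$, with a constant depending only on
  $\epsilon$. This contradicts \eqref{eq:lower} when $m$, and hence $\ell$, is
  large.
\end{proof}

\section{Further observations and open questions}\label{sec:open}

\subsection{Small indices}
The six exceptional classes can already be seen in the tables of
\cite[\S14]{GSZ}. Among the theta blocks attached there to elliptic curves,
the two which belong to none of the four families have indices $89$ and
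$121$. For $m=191$ only one theta block is listed, while $J_{2,191}$ has
dimension two. These indices are congruent to $89$, $1$ and $71$ modulo
$120$.

\subsection{What is not proved here}
Theorem~\ref{thm:criterion} assumes that $m$ is prime to the level $M$, and
we have not determined the local conditions at common prime factors. Our
theta blocks have no factor $\vartheta_a$ in the denominator, and
Theorems~\ref{thm:size} and~\ref{thm:eigen} say nothing about the
generalized theta blocks of \cite{GSZ}. We also have no useful numerical
bound for the index in Theorem~\ref{thm:eigen}.

\subsection{The proportion for the remaining primes}
Consider the primes $p$ with $\mathcal D(p)=\{5\}$. By
Theorem~\ref{thm:size}, the statement $\dim\Theta_p\sim\dim J_{2,p}$ for these
primes is equivalent to the non-vanishing of $L(f\otimes\chi_5,1)$ for almost
all newforms $f$ of level $p$ and sign $-1$. This is expected, but we do not
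prove it. By the Fact it is a question about explicit infinite products:
\emph{is the number of independent linear relations among the
$R_{a,b,c,d}$ of index $p$, taken up to reversal, of size $o(p)$?}

\end{document}
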